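\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Law}{\operatorname{Law}}
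\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm d}

\title[All QSDs of a dissipative diffusion]{All QSDs of a dissipative diffusion and their domains of attraction via the F\"ollmer drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quasi-stationary distributions (QSDs), and the domain of attraction of each one, for killed diffusions whose drift is Lipschitz and contractive at large distances. The dimension is arbitrary and reversibility is not assumed. The killing may be hard, outside a convex set, or soft, at a rate of any growth that is convex in a weak sense. Apart from the minimal one, the QSDs correspond bijectively to pairs formed by a decay rate and a probability measure on a set of orbits along which a deterministic flow arrives from infinity. Where the killing is negligible at infinity, the domains of attraction have the same form as those of the Gaussian and multivariate stable laws. For soft killing of at most linear growth, we describe the conditioned law up to an exponentially small error in total variation and $1$-Wasserstein distance, uniformly over all initial distributions. The main step is an entropy argument showing that a conditioned diffusion with an infinite past is determined by the orbit it follows.
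\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D\subset\R^d$ be open, let $B$ be a standard Brownian motion, and let $X$ solve
\begin{equation}\label{eq:sde}
\mathrm dX_t=b(X_t)\dd t+\mathrm dB_t .
\end{equation}
We kill $X$ when it leaves $D$, and at rate $\rho(X_t)\ge0$ while it is in $D$. Let $\tau$ be the killing time. For an initial distribution $\nu$ on $D$, put
\[
\nu_t:=\PP_\nu(X_t\in\cdot\mid\tau>t).
\]
A probability measure $\alpha$ on $D$ is a \emph{quasi-stationary distribution} (QSD) if $\alpha_t=\alpha$ for all $t$. In that case $\PP_\alpha(\tau>t)=e^{-\lambda t}$ for some $\lambda\ge0$, the \emph{decay rate} of $\alpha$. The \emph{domain of attraction} of $\alpha$ is the set of all $\nu$ such that
\begin{equation}\label{eq:conv}
\nu_t\xrightarrow[t\to\infty]{}\alpha\quad\text{weakly on }D.
\end{equation}

Three questions organize the subject \cite{CMS,MV,Pakes}: what are the QSDs, which initial laws does each one attract, and how fast? Fontbona and L\'opez-Rivera \cite{FLR} recently addressed the third for reversible, softly killed diffusions. They identified the conditioned diffusion as a F\"ollmer process and proved that it is contractive under asymptotic convexity assumptions. From this they deduced exponential convergence to one particular QSD, starting from Dirac masses or from laws with an $L^q$ density.

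A contractive diffusion may have infinitely many other QSDs, as the Ornstein--Uhlenbeck process on a half-line shows \cite{LSM}. To our knowledge, in dimension $d\ge2$ neither these QSDs nor their domains of attraction have been described. This paper answers the first two questions in every dimension, without reversibility, for hard and soft killing.

\subsection{Main results}

A drift that is Lipschitz and contractive at large distances lies within bounded distance of a strictly contractive vector field vanishing at $0$. Let $\Phi_t$ be the flow of that field. Every orbit other than $\{0\}$ comes from infinity and crosses the unit sphere once.

\begin{theorem*}[Informal version of Theorem \ref{thm:main}]
Let $b$ be Lipschitz and contractive at large distances, let $D$ be convex, and let $\rho$ be convex in the weak sense of Assumption \ref{ass:killing}. There is exactly one QSD $\alpha_0$ with the largest decay rate $\lambda_0$. For each $\lambda<\lambda_0$, the QSDs with rate $\lambda$ are in bijection with the probability measures on a subset $\Sigma_\lambda$ of the unit sphere.

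Each QSD has the form $\alpha=m_\alpha\Lambda$, where $\Lambda$ is a fixed Markov kernel and $m_\alpha$ is a QSD of the killed deterministic flow. The convergence \eqref{eq:conv} holds if and only if $\PP_\nu(\tau>t+1)/\PP_\nu(\tau>t)$ stays away from $0$ and
\[
\PP_\nu\big(\Phi_t(X_0)\in\cdot\mid\tau>t\big)\xrightarrow[t\to\infty]{}m_\alpha .
\]
\end{theorem*}

Theorem \ref{thm:tails} turns this criterion into a condition on the tails of $\nu$. Suppose for instance that $D=\R^d$, that $b(x)+x$ is bounded, and that $\rho\not\equiv0$ decays like a power. Then $\nu$ is attracted by a QSD of rate $\lambda<\lambda_0$ exactly when it is multivariate regularly varying with index $\lambda$, and its spectral measure determines the limit. It is attracted by $\alpha_0$ exactly when
\[
R^{\lambda_0}\,\nu(|x|>R)=o\Big(\int_{|x|\le R}(1\vee|x|)^{\lambda_0}\dd\nu\Big)\qquad(R\to\infty).
\]
With $2$ in place of $\lambda_0$, these are the classical conditions for attraction to stable and Gaussian laws.

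Theorem \ref{thm:quant} addresses the third question for soft killing of at most linear growth. It approximates $\nu_t$ by the image under $\Lambda$ of a deterministically transported measure, with an error $Ce^{-ct}$ whose constants do not depend on $\nu$.

The proof of the main theorem has two stages. First, a QSD defines a conditioned diffusion on the time interval $(-\infty,0]$, whose F\"ollmer drift has bounded energy per unit time. Such a process follows an orbit of $\Phi$. If two such processes follow the same orbit, we interpolate between them during one unit of time, at a bounded entropy cost. This forces their laws to coincide (Theorem \ref{thm:ancient}). Second, time translation acts on the orbits through $\Phi$, so the remaining questions concern a one-dimensional translation on each orbit.

\subsection{Organization of the paper}
Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:setting} states the assumptions. Section \ref{sec:ancient} describes the conditioned diffusions with an infinite past. Section \ref{sec:main} contains the main theorem, Section \ref{sec:tails} the tail conditions, and Section \ref{sec:quant} the quantitative result. The proofs are in Section \ref{sec:proofs}.

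\begin{notation}
\leavevmode
\begin{itemize}
\item $\mathcal P(E)$ is the set of probability measures on $E$, and $\langle\mu,g\rangle=\int g\dd\mu$. We write $\HH$ for relative entropy, $\W_p$ for the $p$-Wasserstein distance, and $(\Phi_t)_\#\mu$ for the image of $\mu$ under $\Phi_t$.
\item $P_tg(x)=\EE_x[g(X_t);\tau>t]$ is the killed semigroup, $f_t=P_t1$, and $F_t=-\ln f_t$.
\item $\WW_x$ is the law of the unkilled diffusion started at $x$. The law of $X_{[0,t]}$ under $\PP_x(\cdot\mid\tau>t)$ is $\widetilde\PP^t_x$.
\item As in \cite{FLR}, $\nu^t=f_t\nu/\langle\nu,f_t\rangle$ is the tilted law, that is, the law of $X_0$ given $\{\tau>t\}$.
\item $\|\xi\|_*=\inf\{r>0:\EE e^{|\xi|^2/r^2}\le2\}$ is the sub-Gaussian norm.
\item The positive constants $c,C$ may change from line to line.
\end{itemize}
\end{notation}

\section{Connection to the literature}\label{sec:lit}

\subsection{Quasi-stationarity}
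Classifications of QSDs and of their domains of attraction are known for processes with a one-dimensional structure. For subcritical Galton--Watson processes, Rubin and Vere-Jones \cite{RVJ} found the role of regular variation, and Maillard \cite{Mai} described all the QSDs through a Martin boundary. Brownian motion with drift on a half-line is treated in \cite{MSM,MPS,LB}, and general one-dimensional diffusions in \cite{Yam}. The closest work to ours is that of Lladser and San Mart\'{\i}n \cite{LSM}, who showed that regularly varying densities are attracted by the non-minimal QSDs of the Ornstein--Uhlenbeck process on a half-line. In several dimensions, non-uniqueness of QSDs was observed for random walks in cones in \cite{Dur}.

The Lyapunov criteria of \cite{CV,GNW} and the Wasserstein criteria of \cite{CSV,FLR} apply in any dimension. They concern the minimal QSD, the one with the largest decay rate, and give sufficient conditions for convergence to it. Proposition \ref{prop:PF} below is of this type, and we claim no novelty for it.

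\subsection{Entrance laws and F\"ollmer processes}
The representation of entrance laws by extreme points is due to Dynkin \cite{Dyn78}. For linear equations without killing, the extreme entrance laws correspond to deterministic orbits \cite{Dyn89}; see also \cite{COR} for the Martin boundary of planar Ornstein--Uhlenbeck processes. Those results rest on Gaussian formulas, which are not available here.

We use instead the description of the conditioned diffusion by its F\"ollmer drift and the associated entropy identity. Both come from \cite{Fol} and are developed for killed diffusions in \cite{FLR}. Deducing uniqueness from a bounded cost for changing the boundary condition is a classical idea for one-dimensional Gibbs measures \cite{BLP}.

\subsection{Contractivity at large distances}
Our assumption on $b$ is that of Eberle \cite{Ebe}, for a Lipschitz drift. Section \ref{sec:quant} uses reflection coupling \cite{LR,Ebe} and Conforti's idea \cite{Con} of giving the same control to the two coupled processes. The contraction estimate obtained there as an intermediate step is essentially in \cite{Con}. For killing rates of superlinear growth, \cite{FLR} obtains such an estimate in the reversible case from \cite{CCE}. We give no rates in that regime.

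\section{The deterministic flow and the ground state}\label{sec:setting}

The next two assumptions hold throughout the paper.

\begin{assumption}\label{ass:drift}
The drift $b\colon\R^d\to\R^d$ is Lipschitz, and
\[
\limsup_{r\to\infty}\ \sup_{|x-y|=r}\frac{\langle b(x)-b(y),x-y\rangle}{r^2}<0 .
\]
\end{assumption}

\begin{assumption}\label{ass:killing}
The set $D$ is nonempty, open and convex. The rate $\rho\colon D\to[0,\infty)$ is locally Lipschitz, and there is a constant $C$ such that
\begin{equation}\label{eq:R}
\rho(z)\le C\big(1+\rho(x)+\rho(y)+|x-y|^2\big)\qquad\text{for all }x,y\in D,\ z\in[x,y].
\end{equation}
\end{assumption}

\begin{remark}
Condition \eqref{eq:R} holds if $\rho$ is convex, or if $|\sqrt{\rho(x)}-\sqrt{\rho(y)}|\le C(1+|x-y|)$. It is stable under sums, and under replacing $1+\rho$ by a comparable function. It puts no bound on the growth of $\rho$. The hypotheses of \cite{FLR}, where $b=-\nabla U$, imply Assumptions \ref{ass:drift} and \ref{ass:killing} whenever the Hessian of $|\nabla U|^2$ is bounded above, for instance when $U$ is quadratic outside a compact set.
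\end{remark}

\begin{lemma}\label{lem:flow}
There are $a>0$ and a Lipschitz vector field $b_0$ such that $b-b_0$ is bounded, $b_0(0)=0$, and $\langle b_0(x)-b_0(y),x-y\rangle\le-a|x-y|^2$ for all $x,y$.
\end{lemma}

We fix any such $b_0$ and denote its flow by $(\Phi_t)_{t\in\R}$. Thus $|\Phi_tx-\Phi_ty|\le e^{-at}|x-y|$ for $t\ge0$. The origin need not belong to $D$. For $x\ne0$, let $T(x)\in\R$ be the time at which the orbit of $x$ crosses the unit sphere, and let $\Theta(x)=\Phi_{T(x)}x\in\Sp$. The map $(T,\Theta)$ is a homeomorphism from $\R^d\setminus\{0\}$ onto $\R\times\Sp$, and $T(\Phi_tx)=T(x)-t$. We put $T(0)=-\infty$. If $b_0(x)=-x$, then $T(x)=\ln|x|$ and $\Theta(x)=x/|x|$.

\begin{proposition}\label{prop:PF}
There are $\lambda_0\ge0$, a QSD $\alpha_0$ with decay rate $\lambda_0$, and a continuous function $\phi_0>0$ on $D$ such that $P_t\phi_0=e^{-\lambda_0t}\phi_0$ and $e^{\lambda_0n}f_n\to\phi_0$ locally uniformly as $n\to\infty$. For every compact $K\subset D$ and all $t\ge0$,
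\begin{equation}\label{eq:fbounds}
f_t(x)\le Ce^{|x|-\lambda_0t}\quad(x\in D),\qquad f_t(x)\ge c_Ke^{-\lambda_0t}\quad(x\in K).
\end{equation}
\end{proposition}

\section{Conditioned diffusions with an infinite past}\label{sec:ancient}

\begin{definition}
An \emph{entrance law} is a family $\eta=(\eta_t)_{t\in\R}$ of finite measures on $D$ with $\eta_sP_{t-s}=\eta_t$ for $s\le t$. It is \emph{normalized} if $\eta_0(D)=1$, and \emph{tempered} if $\eta_{-s}(D)\le Ce^{Cs}$ for some $C$ and all $s\ge0$.
\end{definition}

A QSD $\alpha$ with rate $\lambda$ gives the normalized tempered entrance law $(e^{-\lambda t}\alpha)_{t\in\R}$.

Let $\Omega=C((-\infty,0];D)$, with canonical process $X$ and $\mathcal F_t=\sigma(X_r:r\le t)$. An entrance law defines a measure $\QQ^\eta$ on $\Omega$: its restriction to $[-s,0]$ is
\[
\int\eta_{-s}(\mathrm dx)\,f_s(x)\,\widetilde\PP^s_x,
\]
shifted in time. The law of $X_{-s}$ is $f_s\eta_{-s}$, so $\QQ^\eta$ determines $\eta$. When $\eta$ is normalized and tempered, we call $\QQ^\eta$ an \emph{ancient law}. Equivalently, $\QQ\in\mathcal P(\Omega)$ is an ancient law if it satisfies the following two conditions:
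\begin{enumerate}[(A1)]
\item for each integer $n\ge1$, the conditional law of $X_{[-n,0]}$ given $\mathcal F_{-n}$ is $\widetilde\PP^n_{X_{-n}}$;
\item $\EE^\QQ[1/f_n(X_{-n})]\le Ce^{Cn}$ for some $C$ and all $n$.
\end{enumerate}

\begin{theorem}\label{thm:ancient}
\leavevmode
\begin{enumerate}
\item Under every ancient law, $Z:=\lim_{s\to\infty}\Phi_s(X_{-s})$ exists almost surely.
\item For each $z\in\R^d$ there is at most one ancient law under which $Z=z$ almost surely.
\item The set $G$ of points $z$ for which such a law exists is Borel and invariant under $\Phi$. Let $\eta^z$ be the corresponding entrance law, and put $\Lambda(z)=\eta^z_0$ and $S_t(z)=\eta^z_t(D)$. Then $z\mapsto\eta^z$ is Borel and
\begin{equation}\label{eq:shift}
\eta^z_{r+t}=S_r(z)\,\eta_t^{\Phi_rz}\qquad(z\in G,\ r,t\in\R).
\end{equation}
\item Every normalized tempered entrance law $\eta$ equals $\int_G\eta^z\,m(\mathrm dz)$ for a unique $m\in\mathcal P(G)$, namely the law of $Z$ under $\QQ^\eta$.
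\end{enumerate}
\end{theorem}

In particular $\Lambda(z)P_t=S_t(z)\Lambda(\Phi_tz)$ for $t\ge0$. So the Markov kernel $\Lambda$ intertwines the killed diffusion with the flow $\Phi$, killed with survival probability $S_t$.

\section{Classification of the QSDs and domains of attraction}\label{sec:main}

For $\lambda\ge0$ and $u\in G\cap\Sp$, put
\[
I_\lambda(u)=\int_\R e^{\lambda t}S_t(u)\dd t,\qquad \Sigma_\lambda=\{u\in G\cap\Sp:I_\lambda(u)<\infty\}.
\]
For $\kappa\in\mathcal P(\Sigma_\lambda)$, define the probability measures
\begin{equation}\label{eq:mlk}
m_{\lambda,\kappa}=\int\frac{\kappa(\mathrm du)}{I_\lambda(u)}\int_\R e^{\lambda t}S_t(u)\,\delta_{\Phi_tu}\dd t,
\qquad
\alpha_{\lambda,\kappa}=m_{\lambda,\kappa}\Lambda=\int\frac{\kappa(\mathrm du)}{I_\lambda(u)}\int_\R e^{\lambda t}\eta^u_t\dd t .
\end{equation}
We write $m_\alpha=m_{\lambda,\kappa}$ if $\alpha=\alpha_{\lambda,\kappa}$, and $m_{\alpha_0}=\delta_0$. For $\nu\in\mathcal P(D)$, let
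\[
\widehat\nu_t:=(\Phi_t)_\#\nu^t=\PP_\nu\big(\Phi_t(X_0)\in\cdot\mid\tau>t\big).
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:drift} and \ref{ass:killing} hold.
\begin{enumerate}
\item The QSDs are exactly $\alpha_0=\Lambda(0)$ and the measures $\alpha_{\lambda,\kappa}$ with $0<\lambda<\lambda_0$ and $\kappa\in\mathcal P(\Sigma_\lambda)$. These measures are pairwise distinct, and $\alpha_{\lambda,\kappa}$ has decay rate $\lambda$.
\item Let $\alpha$ be a QSD and $\nu\in\mathcal P(D)$. Then $\nu_t\to\alpha$ weakly on $D$ if and only if $\widehat\nu_t\to m_\alpha$ weakly on $\R^d$ and
\begin{equation}\label{eq:H}
\liminf_{t\to\infty}\frac{\PP_\nu(\tau>t+1)}{\PP_\nu(\tau>t)}>0 .
\end{equation}
In that case $\nu_t\to\alpha$ in total variation.
\item Let $p\ge1$. Then $\nu_t\to\alpha$ in $\W_p$ if and only if \eqref{eq:H} holds and $\widehat\nu_t\to m_\alpha$ in $\W_p$.
\end{enumerate}
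\end{theorem}

The proof shows that $S_t(u)\asymp e^{-\lambda_0t}$ as $t\to+\infty$. Hence $\Sigma_\lambda$ increases with $\lambda$ on $(0,\lambda_0)$, which gives the following.

\begin{corollary}
There is either exactly one QSD or a continuum of them. The decay rates form an interval with right endpoint $\lambda_0$.
\end{corollary}

In this generality, $\Sigma_\lambda$ is defined through the entrance laws, and $\widehat\nu_t$ involves the survival probability $f_t$. The next two sections make these objects explicit in two broad cases.

\section{Tail conditions for attraction}\label{sec:tails}

\begin{definition}
A compact set $A\subset\Sp$ is \emph{free} if there is $\varepsilon>0$ such that, for all large $x$ with $\Theta(x)\in A$, the ball $B(x,|x|^\varepsilon)$ lies in $D$ and $\rho\le|x|^{-\varepsilon}$ on this ball.
\end{definition}

The whole sphere is free if $D=\R^d$ and $\rho$ decays like a power. If $b_0(x)=-x$ and $\rho=0$, every compact subset of $\Sp$ interior to the recession cone of $D$ is free. This includes the half-line of \cite{LSM}.

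\begin{theorem}\label{thm:tails}
Let $A$ be free. Then $A\subset\Sigma_\lambda$ for all $\lambda\in(0,\lambda_0)$, and there are continuous functions $\omega_\lambda>0$ on $A$ with the following property. Let $\nu\in\mathcal P(D)$ be carried by the union of $\{\Theta\in A\}$ and a bounded set.
\begin{enumerate}
\item $\nu_t\to\alpha_0$ if and only if
\begin{equation}\label{eq:gauss}
e^{\lambda_0t}\,\nu(T>t)=o\Big(\int_{\{T\le t\}}e^{\lambda_0T^+}\dd\nu\Big)\qquad(t\to\infty).
\end{equation}
\item $\nu_t$ converges to a QSD with rate $\lambda\in(0,\lambda_0)$ if and only if $\nu$ has unbounded support and there is $\sigma\in\mathcal P(A)$ such that, for all $s\in\R$,
\begin{equation}\label{eq:RV}
\frac{\nu(T>t+s,\ \Theta\in\cdot)}{\nu(T>t)}\xrightarrow[t\to\infty]{}e^{-\lambda s}\sigma\quad\text{weakly}.
\end{equation}
The limit is then $\alpha_{\lambda,\kappa}$ with $\kappa=\omega_\lambda\sigma/\langle\sigma,\omega_\lambda\rangle$.
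\end{enumerate}
\end{theorem}

\section{Exponential approximation for all initial laws}\label{sec:quant}

\begin{assumption}\label{ass:lip}
$D=\R^d$, and $|\rho(x)-\rho(y)|\le C(1+|x-y|)$ for all $x,y$.
\end{assumption}

This condition implies \eqref{eq:R}. It involves no convexity and no smallness.

\begin{theorem}\label{thm:quant}
Under Assumptions \ref{ass:drift}--\ref{ass:lip}, $\Lambda$ extends to a Markov kernel on $\R^d$, and there are $c,C>0$ such that the following holds for every $\nu\in\mathcal P(\R^d)$ and $t\ge0$.
\begin{enumerate}
\item $\|\nu_t-\widehat\nu_t\Lambda\|_\TV+\W_1(\nu_t,\widehat\nu_t\Lambda)\le Ce^{-ct}$.
\item Let $\bar\nu_t$ be the probability measure proportional to $(\Lambda\phi_0)^{-1}\,(\Phi_t)_\#(\phi_0\nu)$. Then $\|\widehat\nu_t-\bar\nu_t\|_\TV\le Ce^{-ct}$. The law $\nu$ is attracted by a QSD $\alpha$ if and only if $\bar\nu_t\to m_\alpha$ weakly.
\item For $0<\lambda<\lambda_0$,
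\[
\Sigma_\lambda=\Big\{u\in\Sp:\int_0^\infty\frac{e^{(\lambda_0-\lambda)s}}{\phi_0(\Phi_{-s}u)}\dd s<\infty\Big\}.
\]
The QSD is unique if and only if $\liminf_{s\to\infty}s^{-1}\ln\phi_0(\Phi_{-s}u)\le0$ for every $u\in\Sp$.
\end{enumerate}
\end{theorem}

No moment of $\nu$ is required in (i), where $\W_1$ is the infimum of $\EE|\xi-\xi'|$ over couplings. The estimate holds whether or not $\nu_t$ converges.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
By Assumption \ref{ass:drift}, there are $a,K>0$ with
\[
\langle b(x)-b(y),x-y\rangle\le-2a|x-y|^2+K|x-y|\qquad(x,y\in\R^d).
\]
Let $b_R(x)$ be the average of $b$ over $B(x,R)$. Then $b_R$ is $C^1$ and Lipschitz, and $b-b_R$ is bounded. Fix a unit vector $e$ and put $\ell(y)=(R^2-|y|^2)^{1/2}$. Integrating along the chords parallel to $e$ gives
\[
\langle e,Db_R(x)e\rangle=\frac1{|B_R|}\int_{e^\perp\cap B_R}\big\langle e,\,b(x+y+\ell e)-b(x+y-\ell e)\big\rangle\dd y\le-2a+\frac{C_dK}R .
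\]
Take $R$ large and $b_0=b_R-b_R(0)$.
\end{proof}

\begin{lemma}\label{lem:track}
Let $\mathrm dY_t=(b_0(Y_t)+\beta_t)\dd t+\mathrm dB_t$, with $\beta$ adapted and $|\beta|\le M$. Put $\Delta=\sup_{0\le t\le1}|Y_t-\Phi_tY_0|$. There are $c,C$, depending only on $b_0$ and $M$, such that
\[
\EE[e^{c\Delta^2}\mid Y_0]\le C,\qquad \Big\|\sup_{j\le t\le j+1}|Y_t-\Phi_tY_0|\Big\|_*\le C\quad(j\ge0).
\]
\end{lemma}

\begin{proof}
Gronwall's lemma gives $\Delta\le C(1+\sup_{t\le1}|B_t|)$, which proves the first bound. Let $\Delta^{(k)}$ be the same quantity for the interval $[k-1,k]$. Since $\Phi$ contracts, the supremum in the second bound is at most $\Delta^{(j+1)}+\sum_{k\le j}e^{-a(j-k)}\Delta^{(k)}$.
\end{proof}

The lemma applies to the unkilled diffusion. By interior parabolic regularity, $P_t$ has a positive continuous density $p_t$ and maps bounded functions to continuous ones. Also $(t,x)\mapsto f_t(x)$ is of class $C^{1,2}$ on $(0,\infty)\times D$.

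For a Lipschitz drift, the unkilled transition density at time $1$ is at most $C\exp(-c|y-\theta(x)|^2)$, where $\theta$ is the time-one map of $\dot x=b(x)$ \cite[Theorem 1.1]{DM}. Since $\theta-\Phi_1$ is bounded,
\begin{equation}\label{eq:gaussbound}
p_1(x,y)\le Ce^{-c|y-\Phi_1x|^2},\qquad\text{and hence}\qquad p_t\le C\quad(t\ge1).
\end{equation}
We will use the following observation several times. A family of measures on $D$ that is tight in $\R^d$ and has uniformly bounded densities is tight in $D$.

\begin{proof}[Proof of Proposition \ref{prop:PF}]
By \eqref{eq:gaussbound} and $|\Phi_1x|\le e^{-a}|x|$, the kernel $e^{-|x|}p_1(x,y)e^{|y|}$ is square integrable. So $P_1$ is a Hilbert--Schmidt operator on $\mathcal H=L^2(D,e^{-2|x|}\dd x)$ with a positive kernel.

By Jentzsch's theorem \cite[V.5.2 and V.6.6]{Sch}, its spectral radius $e^{-\lambda_0}$ is positive and is an algebraically simple eigenvalue. It has positive left and right eigenfunctions, and the rest of the spectrum has smaller modulus. Therefore $e^{\lambda_0n}f_n$ converges in $\mathcal H$ to a positive eigenfunction $\phi_0$. Since $f_n\le1$, we have $\lambda_0\ge0$.

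The Cauchy--Schwarz inequality and \eqref{eq:gaussbound} give $|P_1g(x)|\le C\|g\|_{\mathcal H}\exp(e^{-a}|x|)$. Hence the convergence is uniform after division by $\exp(e^{-a}|x|)$, and $\phi_0=e^{\lambda_0}P_1\phi_0$ is continuous and everywhere positive. As $f_t$ decreases in $t$, this proves \eqref{eq:fbounds}.

By Lemma \ref{lem:track}, $P_t\phi_0\le C\exp(e^{-a}|x|)$ uniformly in $t$. So $P_t\phi_0$ is an eigenfunction of $P_1$ in $\mathcal H$, and is a multiple of $\phi_0$. The factor is bounded and multiplicative in $t$, so it equals $e^{-\lambda_0t}$.

Finally, the left eigenfunction defines a finite measure $\gamma$ with $\gamma P_1=e^{-\lambda_0}\gamma$. Normalizing $\int_0^1e^{\lambda_0t}\gamma P_t\dd t$ gives $\alpha_0$.
\end{proof}

We need two standard facts about the F\"ollmer drift; see \cite{Fol,Leo,Leh} and, for soft killing, \cite[Section 4]{FLR}. For $0\le s\le t$, the density of $\widetilde\PP^t_x$ with respect to $\WW_x$ on $[0,s]$ is
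\begin{equation}\label{eq:density}
\mathbf 1_{\{X_{[0,s]}\subset D\}}\exp\Big(F_t(x)-F_{t-s}(X_s)-\int_0^s\rho(X_r)\dd r\Big).
\end{equation}
First, under $\widetilde\PP^t_x$ the process solves
\begin{equation}\label{eq:follmer}
\mathrm dX_r=(b(X_r)+v_r)\dd r+\mathrm dB_r,\qquad v_r=\nabla\ln f_{t-r}(X_r),
\end{equation}
and its entropy on $[0,s]$ relative to $\WW_x$ is $\frac12\EE\int_0^s|v_r|^2\dd r$. Comparing with \eqref{eq:density} gives
\begin{equation}\label{eq:cost}
F_t(x)=\widetilde\EE^t_x\Big[\int_0^s\Big(\tfrac12|v_r|^2+\rho(X_r)\Big)\dd r+F_{t-s}(X_s)\Big].
\end{equation}
Second, suppose that $\mathrm dY_r=(b(Y_r)+w_r)\dd r+\mathrm dB_r$ in some filtration, with $Y_0\sim\pi$. Then the entropy of $\Law(Y_{[0,s]})$ relative to $\WW_\pi$ is at most $\frac12\EE\int_0^s|w_r|^2\dd r$. If $Y$ stays in $D$ and $\langle\pi,F_t\rangle<\infty$, then \eqref{eq:density} yields
\begin{equation}\label{eq:var}
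\HH\Big(\Law(Y_{[0,s]})\,\Big|\int\pi(\mathrm dx)\,\widetilde\PP^t_x\big|_{[0,s]}\Big)\le\EE\Big[\int_0^s\Big(\tfrac12|w_r|^2+\rho(Y_r)\Big)\dd r+F_{t-s}(Y_s)-F_t(Y_0)\Big].
\end{equation}

\subsection{Proof of Theorem \ref{thm:ancient}}

\emph{Step 1: an ancient law follows an orbit.} Let $\QQ^\eta$ be an ancient law, with expectation $\EE$. Put
\[
\Delta_n=\sup_{0\le t\le1}|X_{-n+t}-\Phi_tX_{-n}|\quad(n\ge1),\qquad Z_n=\Phi_nX_{-n}\quad(n\ge0).
\]
On $[-n,0]$ we have $\QQ^\eta\le\int\eta_{-n}(\mathrm dx)\WW_x$. So Lemma \ref{lem:track} and the Markov property give
\[
\EE\exp\Big(c\sum_{k\le n}\Delta_k^2\Big)\le C^n\,\eta_{-n}(D)\le e^{Cn}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:Delta}
\sum_{k\le n}\EE\Delta_k^2\le Cn,\qquad\|\Delta_n\|_*\le C\sqrt n .
\end{equation}
For $s\in[n-1,n]$ we have $|\Phi_sX_{-s}-Z_n|\le e^{-as}\Delta_n$. Hence $Z$ exists almost surely, which proves (i), and
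\begin{equation}\label{eq:Zn}
\|Z-Z_n\|_*\le Ce^{-an/2}\qquad(n\ge0).
\end{equation}

Let $M_n=\sup_{-n\le t\le-n+1}|X_t-\Phi_tZ|$. Since $\Phi_{-n}Z=\lim_k\Phi_{k-n}X_{-k}$, telescoping gives
\[
M_n\le\Delta_n+\sum_{k>n}e^{-a(k-n-1)}\Delta_k .
\]
Thus $M_n^2\le C\sum_{k\ge n}e^{-a(k-n)}\Delta_k^2$, and \eqref{eq:Delta} implies $\sum_{n\le N}\EE M_n^2\le CN$.

Next put $h_n=\EE F_n(X_{-n})$. By Jensen's inequality, $0\le h_n\le\ln\EE[1/f_n(X_{-n})]\le Cn$. By \eqref{eq:cost},
\[
e_n:=h_n-h_{n-1}=\EE\int_{-n}^{-n+1}\Big(\tfrac12|v_r|^2+\rho(X_r)\Big)\dd r\ge0,
\]
where $v_r=\nabla\ln f_{-r}(X_r)$. We conclude that
\begin{equation}\label{eq:avg}
\sum_{n\le N}\big(e_n+\EE M_n^2\big)\le CN\qquad(N\ge1).
\end{equation}

\emph{Step 2: two ancient laws that follow the same orbit have finite relative entropy.} Let $\QQ$ and $\QQ'$ be ancient laws under which $Z=z$. Primes refer to $\QQ'$. Let $\pi_n$ and $\pi'_n$ be the laws of $X_{-n}$. By \eqref{eq:avg}, there are $C_0$ and infinitely many $n\ge2$ such that
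\begin{equation}\label{eq:good}
e_n+e'_n+\EE M_n^2+\EE'M_n^2\le C_0 .
\end{equation}
Fix such an $n$, and identify $[-n,-n+1]$ with $[0,1]$. On this interval both processes solve \eqref{eq:follmer} with $t=n$. The coefficients are locally Lipschitz in space on $[0,1]\times D$, so the solutions are strong. We may therefore construct them as $X$ and $X'$, driven by the same Brownian motion, with independent initial values of laws $\pi_n$ and $\pi'_n$. Both are compared with the same orbit in \eqref{eq:good}, so
\[
\EE\sup_{r\le1}|X_r-X'_r|^2\le2C_0 .
\]

Put $Y_r=(1-r)X_r+rX'_r$. This process stays in $D$ by convexity, and $Y_0\sim\pi_n$ and $Y_1\sim\pi'_{n-1}$. Since the noise is common, $\mathrm dY_r=(b(Y_r)+w_r)\dd r+\mathrm dB_r$ with
\[
w_r=(1-r)\big(b(X_r)+v_r\big)+r\big(b(X'_r)+v'_r\big)-b(Y_r)+X'_r-X_r .
\]
The Lipschitz property of $b$ gives $|w_r|\le|v_r|+|v'_r|+C|X_r-X'_r|$. Together with \eqref{eq:R} and \eqref{eq:good}, this shows that
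\[
\EE\int_0^1\Big(\tfrac12|w_r|^2+\rho(Y_r)\Big)\dd r\le C_1,
\]
where $C_1$ does not depend on $n$. Apply \eqref{eq:var} with $t=n$ and $s=1$, and project on the final position. We obtain
\[
\HH(\pi'_{n-1}\mid\pi_{n-1})\le C_1+h'_{n-1}-h_n\le C_1+h'_{n-1}-h_{n-1}.
\]
Exchanging $\QQ$ and $\QQ'$ and adding the two inequalities, the terms $h_{n-1}$ and $h'_{n-1}$ cancel:
\[
\HH(\pi'_{n-1}\mid\pi_{n-1})+\HH(\pi_{n-1}\mid\pi'_{n-1})\le2C_1 .
\]
By (A1), $\HH(\pi'_k\mid\pi_k)$ is the relative entropy of the restrictions of $\QQ'$ and $\QQ$ to $[-k,0]$. It increases to $\HH(\QQ'\mid\QQ)$ as $k\to\infty$. Hence $\HH(\QQ'\mid\QQ)\le2C_1$, and $\QQ'\ll\QQ$.

\emph{Step 3: uniqueness.} By (A1), the density of $\QQ'$ with respect to $\QQ$ on $[-k,0]$ is a function of $X_{-k}$. By martingale convergence, $g=\mathrm d\QQ'/\mathrm d\QQ$ has a version that is measurable with respect to $\bigcap_s\mathcal F_{-s}$.

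Suppose that $\QQ'\ne\QQ$. Then $E=\{g>1\}$ satisfies $0<\QQ(E)<1$. The laws $\QQ(\cdot\mid E)$ and $\QQ(\cdot\mid E^c)$ satisfy (A1), because $E\in\mathcal F_{-n}$ for all $n$. They satisfy (A2), because they are bounded by a multiple of $\QQ$. So they are mutually singular ancient laws under which $Z=z$. This contradicts Step 2 and proves (ii).

\emph{Step 4: representation.} The ancient laws under which $Z$ is constant are described by countably many Borel conditions in $\mathcal P(\Omega)$. The map sending such a law to the value of $Z$ is Borel, and it is injective by (ii). By the Lusin--Souslin theorem, its image $G$ is Borel and its inverse is Borel.

Let $z\in G$ and $r\in\R$. The family $\eta'_t=\eta^z_{r+t}/S_r(z)$ is a normalized tempered entrance law. If $r\le0$, the law of $(X_{r+t})_{t\le0}$ under $\QQ^{\eta^z}$ has the positive density $S_r(z)f_{-r}(X_0)$ with respect to $\QQ^{\eta'}$. Therefore $Z=\Phi_rz$ under $\QQ^{\eta'}$. If $r>0$, the same argument applies with the two laws exchanged. So $\Phi_rz\in G$, and \eqref{eq:shift} follows from (ii). This proves (iii).

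Finally, disintegrate an ancient law $\QQ^\eta$ with respect to $Z$. Almost every conditional law satisfies (A1), since $Z$ is $\mathcal F_{-n}$-measurable for all $n$. Almost every one satisfies (A2), since $\sum_ne^{-C'n}\EE[1/f_n(X_{-n})]<\infty$ for large $C'$. Hence $\eta=\int\eta^z\,m(\mathrm dz)$ with $m=\Law(Z)$. Conversely, if $\eta=\int\eta^z\,m(\mathrm dz)$, then $\QQ^\eta=\int\QQ^{\eta^z}m(\mathrm dz)$, so $m$ is the law of $Z$. This proves (iv). \qed

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: reduction to the flow.} For a measure $m$ on $G$ and $r\in\R$, put $m\bar P_r=(\Phi_r)_\#(S_rm)$ and $\eta^m=\int\eta^z\,m(\mathrm dz)$. By \eqref{eq:shift}, we have $S_{r+t}(z)=S_r(z)S_t(\Phi_rz)$. Thus $(\bar P_r)$ is a group, and $\eta^m_{r+t}=\eta_t^{m\bar P_r}$.

Let $\alpha$ be a QSD with rate $\lambda$. By Theorem \ref{thm:ancient}(iv), $e^{-\lambda t}\alpha=\eta^m_t$ for a unique $m\in\mathcal P(G)$. The measures $m\bar P_r$ and $e^{-\lambda r}m$ represent the same entrance law. Hence
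\begin{equation}\label{eq:eigen}
m\bar P_r=e^{-\lambda r}m\qquad(r\in\R).
\end{equation}
Conversely, if $m\in\mathcal P(G)$ satisfies \eqref{eq:eigen}, then $\eta^m_t=e^{-\lambda t}m\Lambda$. So $m\Lambda$ is a QSD with rate $\lambda$, and it determines $m$.

\emph{Step 2: the solutions of \eqref{eq:eigen}.} By \eqref{eq:Zn} with $n=0$, each $\Lambda(z)$ has sub-Gaussian tails. Since $S_t(z)=\langle\Lambda(z),f_t\rangle$ for $t\ge0$, the bounds \eqref{eq:fbounds} give
\begin{equation}\label{eq:Sasymp}
c_ze^{-\lambda_0t}\le S_t(z)\le C_ze^{-\lambda_0t}\qquad(t\ge0).
\end{equation}
Also $S_t(z)\ge1$ for $t\le0$. Hence $\Sigma_\lambda$ is empty unless $0<\lambda<\lambda_0$.

Let $m$ solve \eqref{eq:eigen}. Its restrictions to $\{0\}$ and to $G\setminus\{0\}$ solve it too. Write the points of $G\setminus\{0\}$ as $\Phi_tu$, with $t\in\R$ and $u\in G\cap\Sp$. In these coordinates, \eqref{eq:eigen} says that $e^{-\lambda t}S_t(u)^{-1}m(\mathrm dt,\mathrm du)$ is invariant under translations in $t$. This measure is finite on each set $[0,1]\times\{S_1\ge1/k\}$. It is therefore a product $\mathrm dt\otimes\gamma(\mathrm du)$.

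It follows that $m(G\setminus\{0\})=\int I_\lambda\dd\gamma$. So $\gamma$ is carried by $\Sigma_\lambda$, and the restriction of $m$ to $G\setminus\{0\}$ is either zero or a multiple of some $m_{\lambda,\kappa}$. Conversely, each $m_{\lambda,\kappa}$ solves \eqref{eq:eigen}, and $\kappa$ is its image under $\Theta$.

Apply this to $\alpha_0$. Since $\Sigma_{\lambda_0}=\emptyset$, its representing measure is $\delta_0$. Thus $0\in G$, $\Lambda(0)=\alpha_0$ and $S_t(0)=e^{-\lambda_0t}$. In particular, a solution of \eqref{eq:eigen} with $\lambda\ne\lambda_0$ does not charge $0$. This proves (i).

\emph{Step 3: limit points.} Put $N(t)=\PP_\nu(\tau>t)$ and assume \eqref{eq:H}. Then $N(t-s)\le Ce^{Cs}N(t)$ for $0\le s\le t$.

Let $\QQ_t$ be the law of $(X_{t+r})_{-t\le r\le0}$ under $\PP_\nu(\cdot\mid\tau>t)$. It is built from the measures $\nu P_{t-s}/N(t)$ in the same way as $\QQ^\eta$ is built from $\eta_{-s}$. The proof of \eqref{eq:Zn} therefore applies, with the earliest time interval cut at $-t$. It gives, under $\QQ_t$ and uniformly in $t$,
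\begin{equation}\label{eq:finite}
\|\Phi_tX_{-t}-Z_n\|_*\le Ce^{-an/2}\qquad(0\le n\le t).
\end{equation}
Here $\Phi_tX_{-t}$ has law $\widehat\nu_t$, and $Z_0$ has law $\nu_t$.

Assume in addition that $\nu_t$ or $\widehat\nu_t$ converges weakly. By \eqref{eq:finite} with $n=0$, the laws $\nu_t$ are tight in $\R^d$ along any sequence tending to infinity. Their densities are at most $CN(t-1)/N(t)\le C$, by \eqref{eq:gaussbound}. So they are tight in $D$.

Given $t_k\to\infty$, pass to a subsequence along which $\nu P_{t_k-n}/N(t_k)$ converges weakly on $D$ for each integer $n\ge0$. Call the limit $\eta_{-n}$. Since $P_1$ preserves bounded continuous functions, these limits extend to a normalized tempered entrance law $\eta$. Let $m$ be the law of $Z$ under $\QQ^\eta$.

The law of $Z_n$ under $\QQ_{t_k}$ converges to $(\Phi_n)_\#(f_n\eta_{-n})$, which is its law under $\QQ^\eta$. By \eqref{eq:Zn}, \eqref{eq:finite} and Theorem \ref{thm:ancient}(iv),
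\begin{equation}\label{eq:limpts}
\widehat\nu_{t_k}\to m,\qquad\nu_{t_k}\to\eta_0=m\Lambda .
\end{equation}

\emph{Step 4: conclusion.} If \eqref{eq:H} holds and $\widehat\nu_t\to m_\alpha$, then \eqref{eq:limpts} shows that $\nu_t\to m_\alpha\Lambda=\alpha$.

Conversely, let $\nu_t\to\alpha$, where $\alpha$ has rate $\lambda$. Then $N(t+s)/N(t)=\langle\nu_t,f_s\rangle\to e^{-\lambda s}$, so \eqref{eq:H} holds. Every entrance law obtained in Step 3 is then $(e^{-\lambda t}\alpha)$. Hence $m=m_\alpha$, and $\widehat\nu_t\to m_\alpha$.

In this situation $p_1(\cdot,y)$ is bounded and continuous, so the density of $\nu_tP_1$ converges pointwise to that of $\alpha P_1$. The masses also converge. Scheff\'e's lemma gives convergence in total variation, which completes the proof of (ii).

For (iii), convergence in $\W_p$ means weak convergence together with asymptotic uniform integrability of $|x|^p$. By \eqref{eq:finite} with $n=0$, the latter holds for $\nu_t$ if and only if it holds for $\widehat\nu_t$. \qed

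\subsection{Proof of Theorem \ref{thm:tails}}

\emph{Step 1: survival far from the origin.} Let $R$ be large, $\Theta(x)\in A$ and $T=T(x)\ge R$. For $s\le T-R$ we have $|\Phi_sx|\ge e^{a(T-s)}$. Apply Lemma \ref{lem:track} and Markov's inequality on each unit time interval, and sum. With probability at least $1-Ce^{-\varepsilon aR}$, the unkilled diffusion satisfies $|X_s-\Phi_sx|<|\Phi_sx|^\varepsilon$ for all $s\le T-R$. On this event it stays in $D$, and $\int_0^{T-R}\rho(X_s)\dd s\le Ce^{-\varepsilon aR}$. Hence
\begin{equation}\label{eq:free}
f_{T(x)-R}(x)\ge1-Ce^{-\varepsilon aR}.
\end{equation}

We claim that, for $t\ge0$ and some $R_0$,
\begin{equation}\label{eq:twosided}
\begin{aligned}
f_t(x)&\le C\big(1\wedge e^{\lambda_0(T^+(x)-t)}\big)&&\text{for all }x\in D,\\
f_t(x)&\ge c\big(1\wedge e^{\lambda_0(T(x)-t)}\big)&&\text{if }\Theta(x)\in A\text{ and }T(x)\ge R_0 .
\end{aligned}
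\end{equation}
For the upper bound, use the Markov property at time $T^+(x)$, then \eqref{eq:fbounds} and Lemma \ref{lem:track}.

For the lower bound, fix $R$ such that the right side of \eqref{eq:free} is at least $3/4$, and put $R_0=R+1$. The measures $\delta_xP_{T(x)-R}$ are tight in $\R^d$ by Lemma \ref{lem:track}, and have bounded densities. So they all give mass at least $1/2$ to one compact subset of $D$. The Markov property and \eqref{eq:fbounds} give the bound for $t\ge T(x)-R$. For smaller $t$ it follows from \eqref{eq:free}.

\emph{Step 2: the limiting survival probability.} Let $t_k\to\infty$ and $z_k\to z\ne0$, with $\Theta(z_k)\in A$. Put $x_k=\Phi_{-t_k}z_k$. We show that $z\in G$ and
\begin{equation}\label{eq:g}
f_{t_k}(x_k)\to g(z):=\Big(\lim_{t\to-\infty}S_t(z)\Big)^{-1}\in(0,1].
\end{equation}
For each $n$, the measures $\delta_{x_k}P_{t_k-n}$ are tight in $D$, by the same argument as in Step 1. Along a subsequence they converge, for all $n$, to measures $\eta_{-n}$ that define an entrance law. Its masses are at most $1$, and $\eta_{-n}(D)\to1$ by \eqref{eq:free}. In particular $\eta_0(D)>0$.

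Lemma \ref{lem:track} gives $\int|y-\Phi_{-n}z|\,\eta_{-n}(\mathrm dy)\le C$. So $\int|Z_n-z|\dd\QQ^\eta\le Ce^{-an}$, and $Z=z$. By Theorem \ref{thm:ancient}, $z\in G$ and $\eta=\eta_0(D)\eta^z$. Letting the time tend to $-\infty$ gives $\eta_0(D)=g(z)$. This limit does not depend on the subsequence, which proves \eqref{eq:g}.

By \eqref{eq:g}, the function $g$ is continuous on $\{\Theta\in A\}$, and $f_t\circ\Phi_{-t}\to g$ locally uniformly there. For $u\in A$, \eqref{eq:shift} and \eqref{eq:twosided} give
\[
g(\Phi_ru)=g(u)S_r(u)\asymp1\wedge e^{-\lambda_0r},
\]
uniformly in $u$. For $0<\lambda<\lambda_0$, the function
\[
\omega_\lambda(u):=\int_\R e^{\lambda r}g(\Phi_ru)\dd r=g(u)I_\lambda(u)
\]
is therefore finite, positive and continuous on $A$. In particular $A\subset\Sigma_\lambda$.

\emph{Step 3: proof of (i).} Put $J(t)=\int_{\{T\le t\}}e^{\lambda_0T^+}\dd\nu$. By \eqref{eq:fbounds} we always have $N(t)\ge c_\nu e^{-\lambda_0t}$. This absorbs the contribution of the bounded part of $\nu$, so \eqref{eq:twosided} gives, for large $t$,
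\[
N(t)\asymp\int\big(1\wedge e^{\lambda_0(T^+-t)}\big)\dd\nu=e^{-\lambda_0t}J(t)+\nu(T>t).
\]
The middle expression shows that \eqref{eq:H} holds.

Now $\widehat\nu_t\to\delta_0$ means that $\nu^t(T>t+s)\to0$ for every $s\le0$. By \eqref{eq:twosided}, this is equivalent to $\nu(T>t+s)=o(N(t))$ for every $s\le0$. The case $s=0$ is equivalent to \eqref{eq:gauss}. It implies the other cases, since $J$ is nondecreasing. Theorem \ref{thm:main}(ii) now gives (i).

\emph{Step 4: proof of (ii).} Condition \eqref{eq:RV} says that, on each set $\{T>s\}$, the measure $(\Phi_t)_\#\nu/\nu(T>t)$ converges weakly to
\[
\mu_\sigma=\int\sigma(\mathrm du)\int_\R\lambda e^{\lambda r}\delta_{\Phi_ru}\dd r .
\]
Assume this. By \eqref{eq:g} and $f_t\le1$, the measure $(\Phi_t)_\#(f_t\nu)/\nu(T>t)$ converges to $g\mu_\sigma$ on each set $\{T>s\}$. By \eqref{eq:twosided}, its mass on $\{T\le-R\}$ is at most $Ce^{-\lambda_0t}J(t-R)/\nu(T>t)$.

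The function $y\mapsto\nu(T>\ln y)$ is regularly varying with index $-\lambda$. Karamata's theorem \cite[\S1.6]{BGT} gives $J(t)\sim\frac\lambda{\lambda_0-\lambda}e^{\lambda_0t}\nu(T>t)$. So the mass on $\{T\le-R\}$ is at most $Ce^{-(\lambda_0-\lambda)R}$ in the limit. Letting $R\to\infty$, we conclude that $\widehat\nu_t$ converges to the normalization of $g\mu_\sigma$. By \eqref{eq:mlk}, this is $m_{\lambda,\kappa}$ with $\kappa\propto\omega_\lambda\sigma$. Theorem \ref{thm:main}(ii) gives $\nu_t\to\alpha_{\lambda,\kappa}$.

Conversely, let $\nu_t\to\alpha_{\lambda,\kappa}$. Then $\widehat\nu_t\to m_{\lambda,\kappa}$, so $\nu$ has unbounded support and $\kappa$ is carried by $A$. On $\{T>s,\ \Theta\in A\}$, the functions $1/(f_t\circ\Phi_{-t})$ are uniformly bounded for large $t$ and converge locally uniformly to $1/g$. Hence, on each set $\{T>s\}$, the measure $(\Phi_t)_\#\nu/N(t)$ converges to $g^{-1}m_{\lambda,\kappa}$. This is a multiple of $\mu_\sigma$ with $\sigma\propto\kappa/\omega_\lambda$, and \eqref{eq:RV} follows. \qed

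\subsection{Proof of Theorem \ref{thm:quant}}

\emph{Step 1: reflection coupling.} Consider two processes whose Brownian motions are coupled by reflection until they meet, and which coincide afterwards. Let $r_t$ be their distance. Suppose that the component of the difference of their drifts along their difference is at most $K-ar_t$. Before the meeting time,
\[
\mathrm dr_t\le(K-ar_t)\dd t+2\dd W_t
\]
for a real Brownian motion $W$ \cite{LR,Ebe}. Define $\psi$ by $\psi(0)=0$ and
\[
\psi'(r)=\frac12\int_r^\infty(1+s)\exp\Big(\frac12\int_r^s(K-ay)\dd y\Big)\dd s .
\]
Then $2\psi''+(K-ar)\psi'=-(1+r)$. The derivative $\psi'$ is positive, continuous and tends to $1/a$, so $\psi(r)\asymp r$. It\^o's formula applied to $\psi(r_t)$, and to $e^{ct}(1+\psi(r_t))$ with $c$ small, gives
\begin{equation}\label{eq:refl}
\EE\int_0^t\mathbf 1_{\{r_s>0\}}(1+r_s)\dd s\le Cr_0,\qquad\EE\big[\mathbf 1_{\{r_t>0\}}(1+r_t)\big]\le Ce^{-ct}(1+r_0).
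\end{equation}

\emph{Step 2: the F\"ollmer drift is bounded.} Following \cite{Con}, let $X$ solve \eqref{eq:follmer} from $x$. Let $Y$ start from $y$, with drift $b(Y_r)+v_r$ and reflected noise. The common control $v$ cancels in the difference, so Step 1 applies. By \eqref{eq:cost}, \eqref{eq:var} with $s=t$, and Assumption \ref{ass:lip},
\[
F_t(y)-F_t(x)\le\EE\int_0^t|\rho(Y_r)-\rho(X_r)|\dd r\le C|x-y| .
\]
Hence the functions $\ln f_t$ and $\ln\phi_0$ are Lipschitz, with a common constant.

The drift in \eqref{eq:follmer} is thus $b_0$ plus a term that is bounded uniformly in $t$. So Lemma \ref{lem:track} and Step 1 apply to the conditioned diffusion. Write $\mathsf d=\|\cdot\|_\TV+\W_1$. We obtain
\begin{equation}\label{eq:contr}
\mathsf d\big((\delta_x)_t,(\delta_y)_t\big)\le Ce^{-ct}(1+|x-y|),\qquad\|X_s-\Phi_sx\|_*\le C\ \text{ under }\widetilde\PP^t_x\quad(s\le t).
\end{equation}

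\emph{Step 3: proof of (i).} Let $z\in\R^d$ and $s,r\ge0$. Start the diffusion from $\Phi_{-s-r}z$ and condition it on $\{\tau>s+r\}$. At time $r$, its mean distance from $\Phi_{-s}z$ is at most $C$. From then on, it evolves as the diffusion conditioned to survive for a time $s$. By \eqref{eq:contr},
\[
\mathsf d\big((\delta_{\Phi_{-s-r}z})_{s+r},\,(\delta_{\Phi_{-s}z})_s\big)\le Ce^{-cs}.
\]
So $(\delta_{\Phi_{-s}z})_s$ converges as $s\to\infty$ to a probability measure $\Lambda^*(z)$. This measure is sub-Gaussian around $z$, uniformly in $z$, and
\begin{equation}\label{eq:shadow}
\sup_x\ \mathsf d\big((\delta_x)_t,\Lambda^*(\Phi_tx)\big)\le Ce^{-ct}.
\end{equation}
If $z\in G$, then under $\QQ^{\eta^z}$ we have $\Lambda(z)=\EE[(\delta_{X_{-n}})_n]$. Also $\EE|X_{-n}-\Phi_{-n}z|\le C\sqrt n$ by \eqref{eq:avg}. By \eqref{eq:contr}, it follows that $\Lambda(z)=\Lambda^*(z)$, and we drop the star.

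Since $\nu_t=\int(\delta_x)_t\,\nu^t(\mathrm dx)$ and $\widehat\nu_t\Lambda=\int\Lambda(\Phi_tx)\,\nu^t(\mathrm dx)$, integrating \eqref{eq:shadow} proves (i).

\emph{Step 4: proof of (ii).} Since $\ln\phi_0$ is Lipschitz, the sub-Gaussian bounds show that $\Lambda\phi_0\asymp\phi_0$ and $\langle(\delta_x)_t,\phi_0\rangle\asymp\phi_0(\Phi_tx)$. Together with \eqref{eq:shadow} and the Cauchy--Schwarz inequality, they also give
\[
\langle(\delta_x)_t,\phi_0\rangle=\Lambda\phi_0(\Phi_tx)\big(1+O(e^{-ct})\big),
\]
uniformly in $x$. The left side equals $e^{-\lambda_0t}\phi_0(x)/f_t(x)$. Hence
\[
f_t(x)=e^{-\lambda_0t}\frac{\phi_0(x)}{\Lambda\phi_0(\Phi_tx)}\big(1+O(e^{-ct})\big),
\]
which gives the bound on $\widehat\nu_t-\bar\nu_t$.

If $\widehat\nu_t$ converges, then $\nu_t$ is asymptotically tight in $\R^d=D$ by \eqref{eq:contr}. So $\langle\nu_t,f_1\rangle$ stays away from $0$, and \eqref{eq:H} holds. The rest of (ii) follows from Theorem \ref{thm:main}(ii).

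\emph{Step 5: proof of (iii).} The measure $(\delta_{\Phi_{-s}z})_sP_t$ is proportional to $(\delta_{\Phi_{-s}z})_{s+t}$. Letting $s\to\infty$ shows that $\Lambda(z)P_t$ is proportional to $\Lambda(\Phi_tz)$. Testing against $\phi_0$ identifies the factor. So, for each $u\in\Sp$,
\[
\eta_t=e^{-\lambda_0t}\frac{\Lambda\phi_0(u)}{\Lambda\phi_0(\Phi_tu)}\,\Lambda(\Phi_tu)\qquad(t\in\R)
\]
is a normalized entrance law, and it equals $\eta^u$ when $u\in G$. Its mass at time $-s$ is nondecreasing in $s$, and is comparable to $e^{\lambda_0s}/\phi_0(\Phi_{-s}u)$. In particular, the integral in (iii) is finite for $u\in\Sigma_\lambda$.

Conversely, suppose that the integral is finite. By monotonicity of the mass, $\eta_{-s}(D)\le Ce^{\lambda s}$, so $\eta$ is tempered. Under $\QQ^\eta$, the law of $X_{-n}$ is proportional to $f_n\Lambda(\Phi_{-n}u)$. As $\ln f_n$ is uniformly Lipschitz, we get $\EE|X_{-n}-\Phi_{-n}u|\le C$, and so $Z=u$. Thus $u\in G$, and $u\in\Sigma_\lambda$ by \eqref{eq:Sasymp}.

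The same monotonicity shows that the integral is finite for some $\lambda\in(0,\lambda_0)$ if and only if $\liminf_ss^{-1}\ln\phi_0(\Phi_{-s}u)>0$. The uniqueness criterion now follows from Theorem \ref{thm:main}(i). \qed

\end{document}
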